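# Scaling limits for unrooted trees with a given size and a small diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an unrooted unlabelled plane tree the weight $\prod_v\mu(\deg(v)-1)$, where $\mu$ is critical and attracted to a stable law of index $\alpha\in(1,2]$. We fix both the size and the diameter, the latter far below its typical value. We find the exponential order of the total weight of these trees and their scaling limit: seen from its center, the tree is a bouquet of many Lévy trees, exponentially tilted by their mass. For $\alpha<2$ the answer is universal. For $\alpha=2$ it is not, and we give a formula that holds without any assumption on the tail of $\mu$. Because of a condensation transition, the rate predicted by the Brownian tree can be too large by any factor up to four, even when all moments of $\mu$ are finite. The same results hold for Galton–Watson trees conditioned on their size and height.

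## 1 Introduction

Large critical Galton–Watson trees are described by Aldous' Brownian tree [3] when the offspring variance is finite. In a stable domain of attraction they are described by the stable Lévy trees of Le Gall & Le Jan [13]; see Duquesne [6] and Duquesne & Le Gall [7]. Wang [19] introduced an unrooted version of the model, in which a plane tree $t$ has weight
$$W_\mu(t)=\prod_{v\text{ vertex of }t}\mu(\deg(v)-1).$$
With the diameter fixed and the size free, these trees converge to unrooted Lévy trees [19]. Ramzews & Stufler [15] then treated a fixed size and a free diameter.

Here we prescribe both the size $n$ and the diameter $p$, and we take $p$ much smaller than the diameter of a typical tree of size $n$. How rare are such trees, what do they look like, and does the continuum tree still predict the answer? In rooted form, this is the lower large deviation problem for the height of a Galton–Watson tree conditioned on its size.

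Counting trees by size and height or diameter is a classical subject; see Rényi & Szekeres [16], de Bruijn, Knuth & Rice [5] and Szekeres [18]. For analytic generating functions, Flajolet, Gao, Odlyzko & Richmond [10] proved that the Brownian prediction holds down to heights of order $\sqrt{n/\log n}$, and they gave bounds below that range. Uniform plane trees are counted by an exact formula, which underlies the study of height-penalized trees by Durhuus & Ünel [9] and by Addario-Berry, Corsini, Maitra & Ünel [1]. In the continuum, Duquesne & Wang [8] computed the tails at zero of the height and the diameter of stable trees. For general offspring laws there are bounds on the upper tail of the height [2, 12]. To our knowledge, the order of the lower tail had not been determined.

We solve this problem on the exponential scale for every aperiodic critical law in a stable domain of attraction (Proposition 2 and Theorem 3), and we identify the scaling limit of the conditioned trees (Theorem 4). Suppose for instance that $\mu$ has variance $\sigma^2<\infty$ and that $\log n\ll h\ll\sqrt n$. The Brownian tree predicts that the height is at most $h$, or the diameter at most $2h$, with probability
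$$\exp\big(-(2\pi^2+o(1))\,n/(\sigma^2h^2)\big).$$
This is correct if $\mu$ has an exponential moment. If $\mu$ has a power tail, of any order greater than $2$, then $2\pi^2$ must be replaced by $\pi^2/2$ as soon as $h\ll\sqrt{n/\log n}$, and the limit shape changes. Stretched exponential tails produce all the intermediate constants.

The cause is a condensation: a few vertices have of order $n/h$ children in total. Unlike the condensation of subcritical trees (see Janson [11]), it occurs at criticality and is forced by the constraint on distances. It is analogous to the competition between Gaussian and one-jump deviations of random walks found by Nagaev [14].

We take from [19] the decomposition of a plane tree at its center. As in [8], the continuum computations rest on the differential equation for the joint law of mass and height. Exponential tilting, and the deduction of a limit shape from matching bounds, are standard in large deviation theory. Two further ingredients are needed. The first is a bound that is local in both size and height, and that survives changes of the weights. The second is a separate change of measure for each possible list of large degrees, which lets us treat arbitrary tails.

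Section 2 fixes the notation and Section 3 states the results. The proofs occupy Sections 4 to 6.

## 2 Preliminaries and notation

The letters $c,C$ denote positive constants that do not depend on $n$ or $h$ and may change from line to line. Asymptotic statements are proved along arbitrary sequences. They are therefore uniform over any family of parameters in which every sequence has a subsequence satisfying their hypotheses.

### 2.1 Discrete trees and their centers

For an ordered rooted tree $t$, we write $|t|$ for its size, $\Gamma(t)$ for its height and $D(t)$ for its diameter. A vertex $v$ has generation $|v|$, has $k_v$ children, and is the root of a subtree $\theta_v(t)$. A Galton–Watson tree $\tau$ has law $P_\mu(t)=\prod_v\mu(k_v)$.

Unrooted plane trees are taken up to orientation-preserving homeomorphisms. Such a tree has one or two centers, the midpoints of its longest paths. Here $|v|$ denotes the distance from $v$ to the nearest center. For $|v|\ge1$, $\theta_v(t)$ is the ordered subtree rooted at $v$ that points away from the centers. We set
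$$Z_{n,p}=\sum_{|t|=n,\ D(t)=p}W_\mu(t).$$

**Gluing.** Let $p\geq2$, and let $t_1,t_2$ be ordered rooted trees of heights $\lfloor (p-1)/2\rfloor$ and $\lfloor p/2\rfloor$. Joining their roots by an edge gives a plane tree $t$ of diameter $p$, with $W_\mu(t)=P_\mu(t_1)P_\mu(t_2)$. Every plane tree of diameter $p$ arises in this way [19, Section 5]. One cuts the edge between the two centers if $p$ is odd, and an edge of a longest path incident to the center if $p$ is even.

We say that $t_2$ has *one tall branch* if all the vertices of its last generation descend from the same child of its root. In that case $t$ arises from at most two pairs $(t_1,t_2)$.

### 2.2 Offspring laws and scales

Let $g$ be the generating function of $\mu$ and let $\psi(u)=g(1-u)-1+u$. We always assume the following.

**(H)** The law $\mu$ has mean $1$, its support has greatest common divisor $1$, and $\psi$ varies regularly at $0$ with index $\alpha\in(1,2]$.

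The last condition says that $\mu$ is attracted to an $\alpha$-stable law. For large $\ell$, we define $w_\ell>0$ and $b_\ell$ by
$$\ell\,\psi(w_\ell)=w_\ell,\qquad b_\ell=\ell/w_\ell=1/\psi(w_\ell).$$
Both vary regularly, and $w_\ell$ decreases to $0$. Given $n$ and $h$, we write
$$w=w_h,\qquad b=b_h,\qquad R=n/b,\qquad K=n/h=R/w .$$
A typical tree of height $h$ has size of order $b$, so $R$ measures how strongly the tree is compressed. If the variance $\sigma^2$ is finite, then $R\sim2n/(\sigma^2h^2)$.

We use the following classical facts, together with Potter's bounds [4].

**(F1)** (Slack [17].) We have $q_\ell:=\mathbf P(\Gamma(\tau)\ge\ell)\sim(\alpha-1)^{-1/(\alpha-1)}w_\ell$. Hence $\mathbf P(\Gamma(\tau)=\ell)=\psi(q_\ell)\asymp1/b_\ell$. If $Y_\ell$ is the size of generation $\ell$, then $w_\ell Y_\ell$ given $Y_\ell>0$ converges to a law with unbounded support.

**(F2)** We have $\mathbf P(|\tau|=m)\asymp\psi^{-1}(1/m)/m$ as $m\to\infty$, by the Otter–Dwass formula and the local limit theorem. Given $|\tau|=m$, the variables $\Gamma(\tau)/(m\psi^{-1}(1/m))$ are tight [6].

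**(F3)** Consider the random walk whose steps equal $k-1$ with probability $\mu(k)$. With time sped up by $b_\ell$ and space multiplied by $w_\ell$, it converges to the spectrally positive stable process with Laplace exponent $u^\alpha$.

**(F4)** (Karamata's theorems [4].) If $\alpha<2$, then $\mu((y,\infty))\sim c\,\psi(1/y)$. If $\alpha=2$, then $\bar\mu:=\mu((1/w,\infty))=o(1/b)$, and
$$w\sum_{k>1/w}k\mu(k)+w^3\sum_{k\le1/w}k^3\mu(k)=o(1/b),\qquad w^2\sum_{k\le1/w}k(k-1)\mu(k)\sim2/b .$$

### 2.3 Stable trees and their exponential tilts

Let $\mathbf N$ be the excursion measure of the height process $H$ with branching mechanism $u^\alpha$. Let $\zeta$ be the lifetime of $H$ and $\Gamma=\sup H$. For an ordered rooted tree $t$ with contour function $C(t)$, we put $H^t_s=C_{2bs}(t)/h$.

**(F5)** For every $a>0$, as $h\to\infty$, the measures $w^{-1}\mathbf P\big((H^\tau,|\tau|/b)\in\cdot\,;\Gamma(\tau)\ge ah\big)$ converge weakly to $\mathbf N((H,\zeta)\in\cdot\,;\Gamma\ge a)$. The law of $\Gamma$ under $\mathbf N$ has no atoms.

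This is [7, Proposition 2.5.2], in the joint form recalled in [19, Section 4], combined with (F1).

Let $\mathfrak F$ consist of the two functionals $\pm\zeta$ and of the bounded continuous functions $F(H,\zeta)$ that vanish outside $\{\sup H\ge a,\ \zeta\le1/a\}$ for some $a>0$. We write $F(t)=F(H^t,|t|/b)$.

For $\lambda\in\mathbb R$, let $u_\lambda$ be the solution, started from $u_\lambda(0+)=\infty$, of
$$u'=-\lambda-|u|^\alpha.\tag{1}$$
Equivalently, $\int_{u_\lambda(s)}^\infty(\lambda+|u|^\alpha)^{-1}du=s$. We have $u_\lambda(1)=0$ when $\lambda$ equals
$$\lambda_\alpha:=\Big(\frac{\pi/\alpha}{\sin(\pi/\alpha)}\Big)^{\alpha/(\alpha-1)}>1 .$$
If $\alpha=2$, then $u_\lambda(s)=\sqrt\lambda\cot(s\sqrt\lambda)$ and $\lambda_2=\pi^2/4$.

We set $\lambda_*=\lambda_\alpha$ if $\alpha<2$, and $\lambda_*=\pi^2$ if $\alpha=2$. For $\lambda\le\lambda_*$, we define a probability density on $[0,1]$ by
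$$\rho_\lambda(s)=\frac1{A_\lambda\,(\lambda+|u_\lambda(1-s)|^\alpha)},\qquad A_\lambda=\int_{u_\lambda(1)}^\infty\frac{du}{(\lambda+|u|^\alpha)^2}.\tag{2}$$
For $\alpha=2$, we have $\rho_{\pi^2}(s)=2\sin^2(\pi s)$ and $\rho_{\pi^2/4}(s)=2\cos^2(\pi s/2)$.

**Lemma 1.** *The following identities hold for $\lambda<\lambda_*$ if $s=1$, and for $\lambda$ in an open interval containing $(-\infty,\lambda_*]$ if $0<s<1$:*
$$\mathbf N\big[1-e^{\lambda\zeta}\mathbf 1_{\{\Gamma<s\}}\big]=u_\lambda(s),\qquad \mathbf N\big[\zeta e^{\lambda\zeta};\Gamma<s\big]=-\partial_\lambda u_\lambda(s).$$
*If moreover $\lambda\le\lambda_*$, the second quantity equals $\rho_\lambda(1-s)^{-1}\int_{1-s}^1\rho_\lambda$.*

**Proof:** for $\lambda<0$, the first identity is a standard consequence of the Ray–Knight theorem [7, Theorem 1.4.1], and the second is its derivative. The function $\lambda\mapsto u_\lambda(s)$ is real analytic on such an interval. This is explicit if $\alpha=2$. If $\alpha<2$, it follows from the implicit function theorem, as long as $u_\lambda(s)>0$.

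The Laplace transform of a positive measure is singular at its abscissa of convergence. So the second identity extends to the whole interval, and the first follows by integration. For the last claim, differentiate $\int_{u_\lambda(s)}^\infty(\lambda+|u|^\alpha)^{-1}du=s$ in $\lambda$. ∎

Put $x(\lambda)=\rho_\lambda(0)$ and $x_*=x(\lambda_*)$. Then $x_*>0$ if $\alpha<2$, and $x_*=0$ if $\alpha=2$. By Lemma 1, $\lambda\mapsto u_\lambda(1)$ is strictly concave with derivative $-1/x(\lambda)$. Also, $x(\cdot)$ is a decreasing homeomorphism from $(-\infty,\lambda_*]$ onto $[x_*,\infty)$; we denote its inverse by $\lambda(\cdot)$. We define
$$J(x)=\sup_{\lambda<\lambda_*}\big(\lambda+x\,u_\lambda(1)\big),\qquad x\ge x_* .$$
This function is continuous, $J(x_*)=\lambda_*$, and for $x>x_*$ the supremum is attained at $\lambda(x)$. If $\alpha=2$, then $J(0)=\pi^2$, $J(x)\ge x$, and $J$ has a unique minimum $J(2)=\pi^2/4$.

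## 3 Main results

We consider sequences $(n,h)$ such that
$$h\to\infty,\qquad R\to\infty,\qquad\text{and, only if }\alpha=2,\quad h/\log n\to\infty .\tag{3}$$
The condition $R\to\infty$ says exactly that $h$ is negligible compared with the typical height. Some condition like the last one is needed, since trees with bounded degrees have height at least $c\log n$.

If $\alpha=2$, we call an integer $k$ *large* when $k>1/w$. If $\alpha<2$, no integer is called large. For a tree $t$, let $\mathbf m(t)=(m_k)_{k\text{ large}}$ count the vertices with $k$ children, or of degree $k+1$ if $t$ is unrooted. These vertices are also called large. We put
$$|\mathbf m|=\sum_k m_k,\qquad \Delta(\mathbf m)=\frac1K\sum_k km_k .$$
Let $\mathbf M=(M_k)_{k\text{ large}}$ be independent Poisson variables with means $n\mu(k)$. The rate in our results is
$$I=I_{n,h}=\begin{cases}\lambda_\alpha&\text{if }\alpha<2,\\[2pt] -\dfrac1R\log\mathbf E\big[e^{-RJ(\Delta(\mathbf M))}\big]&\text{if }\alpha=2.\end{cases}$$
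For $\alpha=2$, we have $\mathbf P(\mathbf M=0)=e^{-n\bar\mu}=e^{-o(R)}$. Hence
$$\pi^2/4\le I\le\pi^2+o(1).\tag{4}$$

We begin with rooted trees.

**Proposition 2.** *Assume (H) and (3). Then*
$$\mathbf P\big(|\tau|=n,\ \Gamma(\tau)=h\big)=b^{-2}e^{-(I+o(1))R},\qquad\mathbf P\big(\Gamma(\tau)\le h\ \big|\ |\tau|=n\big)=e^{-(I+o(1))R}.$$

**Theorem 3.** *Assume (H) and (3), and let $p\in\{2h,2h+1\}$. Then*
$$Z_{n,p}=b^{-3}e^{-(I+o(1))R},\qquad\mathbf P\big(D(\tau)\le p\ \big|\ |\tau|=n\big)=e^{-(I+o(1))R}.$$

**Remark 1.** These estimates are sharp on the exponential scale; they are not asymptotic equivalents. The powers of $b$ matter because $R$ may diverge arbitrarily slowly. For $\alpha<2$, the constant $\lambda_\alpha$ is the one found in [8] for the stable tree. As $\alpha\uparrow2$, it tends to $\pi^2/4$ and not to the Brownian constant $\pi^2$. Both values occur for $\alpha=2$ (Corollary 5). □

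Now let $\mathrm T$ be either of the following random trees:

- the unrooted plane tree of size $n$ and diameter $p\in\{2h,2h+1\}$, with law $W_\mu/Z_{n,p}$;
- the tree $\tau$ conditioned on $|\tau|=n$ and $\Gamma(\tau)=h$.

We set $\Lambda=\lambda_\alpha$ if $\alpha<2$, and $\Lambda=\lambda(\Delta(\mathbf m(\mathrm T)))$ if $\alpha=2$.

**Theorem 4.** *Assume (H) and (3).*

*(i) If $\alpha=2$, then, uniformly over all sets $\mathcal A$,*
$$\mathbf P(\mathbf m(\mathrm T)\in\mathcal A)\le e^{o(R)}\,\frac{\mathbf E\big[e^{-RJ(\Delta(\mathbf M))};\mathbf M\in\mathcal A\big]}{\mathbf E\big[e^{-RJ(\Delta(\mathbf M))}\big]}+e^{-R}.$$

*(ii) For all $\delta\in(0,1)$ and $F\in\mathfrak F$, we have in probability*
$$\frac1R\sum_{|v|=\lfloor\delta h\rfloor}F(\theta_v(\mathrm T))\;-\;\rho_\Lambda(\delta)\,\mathbf N\big[Fe^{\Lambda\zeta};\Gamma<1-\delta\big]\longrightarrow0 .$$

*(iii) Suppose that $\Lambda$ converges in probability to a constant $\lambda$, which is automatic if $\alpha<2$. Let $V_1,V_2,\dots$ be independent uniform vertices of $\mathrm T$, and let $S_1,S_2,\dots$ be independent with density $\rho_\lambda$. Then, jointly in distribution,*
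$$|V_i|/h\to S_i,\qquad\operatorname{dist}(V_i,V_j)/h\to S_i+S_j\quad(i\ne j).$$
*Given $|V_1|\ge\lfloor\delta h\rfloor$, let $t$ be the subtree $\theta_v(\mathrm T)$ with $|v|=\lfloor\delta h\rfloor$ that contains $V_1$. Then $(H^t,|t|/b)$ converges in distribution to the law proportional to $\zeta e^{\lambda\zeta}\mathbf 1_{\{\Gamma<1-\delta\}}\mathbf N$.*

**Remark 2.** By (ii), $\mathrm T$ contains of order $R$ disjoint subtrees whose heights are of order $h$. So $\mathrm T/h$ has no compact Gromov–Hausdorff limit, and (ii) and (iii) take the place of such a convergence. For $\alpha<2$ we have $\rho_{\lambda_\alpha}(0)>0$, as in the condensed phases below. We do not prove that a single vertex is responsible for this. □

**Corollary 5.** *Assume (H) and (3), and suppose that $\mu$ has finite variance.*

*(a) If $\mu$ has an exponential moment, then $I\to\pi^2$ and $\Lambda\to\pi^2$.*

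*(b) Suppose that $\mu((y,\infty))$ varies regularly with index $-\beta<-2$, and that $R/\log n\to\gamma\in[0,\infty]$. Let $\gamma_c=2(\beta-2)/(3\pi^2)$. Then*
$$I\to\min\Big(\pi^2,\ \frac{\pi^2}4+\frac{\beta-2}{2\gamma}\Big).$$
*Moreover, $\Lambda\to\pi^2$ if $\gamma<\gamma_c$, and $\Lambda\to\pi^2/4$ if $\gamma>\gamma_c$. If $\gamma_c<\gamma<\infty$, then with probability tending to one $\mathrm T$ has exactly one large vertex, of degree $(2+o(1))n/h$.*

*(c) Suppose that $-\log\mu(k)\sim k^\beta$ with $0<\beta<1$, and that $K^\beta/R\to\gamma\in[0,\infty)$. Then $I\to\min_{x\ge0}(J(x)+\gamma x^\beta)$, and $\Delta(\mathbf m(\mathrm T))$ approaches the set of minimizers. If $K^\beta/R\to\infty$, the conclusion of (a) holds.*

The random variables here converge in probability. The transition occurs at $h\asymp\sqrt{n/\log n}$ in (b) and at $h\asymp n^{(1-\beta)/(2-\beta)}$ in (c). Across it, the profile changes from $2\sin^2(\pi s)$ to $2\cos^2(\pi s/2)$.

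Taking $\mu$ to be Poisson in (a) shows that, for $\log n\ll p\ll\sqrt n$, the number of labelled trees on $n$ vertices with diameter at most $p$ is
$$n^{n-2}\exp\big(-(8\pi^2+o(1))\,n/p^2\big).$$

The proofs run as follows. After a tilt by $e^{\lambda|t|/b}$, the generating function of trees of height below $sh$ is close to $1-wu_\lambda(s)$. With a Fourier estimate, this gives the upper bounds. For the lower bounds, we make the population reach order $K$ within a few generations, insert the large degrees, and finish with a tilted forest. Theorem 4 follows by perturbing the tilt.

## 4 Proof of Proposition 2

**Tilted weights.** A *weight system* consists of two fixed reals $\lambda,L$ and of nonnegative weights $\nu(k)$ depending on $h$, subject to the following conditions.

- If $\alpha<2$, then $\nu=\mu$ and $L=0$. We set $r=0$.
- If $\alpha=2$, then $\nu(k)=\mu(k)$ for $k\le1/w$, and $r(y):=\sum_{k>1/w}\nu(k)y^k$ satisfies $r(1-wL)=o(1/b)$.

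The system is called *truncated* if $r=0$. We write
$$G(y)=\sum_k\nu(k)y^k,\qquad z=e^{\lambda/b},\qquad\Pi(t)=z^{|t|}\prod_v\nu(k_v),\qquad y_i=\sum_{\Gamma(t)<i}\Pi(t).$$
Thus $y_0=0$ and $y_{i+1}=zG(y_i)$. Uniformly for $u$ in compact subsets of $[L,\infty)$,
$$zG(1-wu)=1-wu+\big(\lambda+|u|^\alpha+o(1)\big)/b .\tag{5}$$
For $\alpha<2$ this is the regular variation of $\psi$. For $\alpha=2$ it follows from Taylor's formula and (F4). Since $bw=h$, convexity then gives, for every $L'>L$,
$$zG'(y)\le1+C/h\quad\text{and}\quad r'(y)\le C/h\qquad\text{for }0\le y\le1-wL'.\tag{6}$$
The next two lemmas only require $h\to\infty$.

**Lemma 6.** *If $i/h\to s>0$ and $u_\lambda(s)>L$, then $(1-y_i)/w\to u_\lambda(s)$ and $y_{i+1}-y_i=O(1/b)$.*

**Proof:** on $[0,1-w\max(L,0)]$, we have $|zG-g|\le C/b$ and $g$ is $1$-Lipschitz. Hence $|1-y_i-q_i|\le Ci/b$ as long as the earlier iterates stay in this interval. By (F1), $q_{\lfloor\delta h\rfloor}/w\to u_0(\delta)$, which tends to infinity as $\delta\to0$. For small $\delta$, induction shows that the bound holds for all $i\le\delta h$. So $(1-y_{\lfloor\delta h\rfloor})/w$ is within $C\delta+o(1)$ of $u_0(\delta)$.

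From then on, (5) says that $(1-y_i)/w$ follows the Euler scheme for (1) with step $1/h$, up to an error $o(1/h)$ per step. The vector field is locally Lipschitz. So the scheme stays within $o(1)$ of the exact solution with the same value at time $\delta$, as long as that solution stays above $L$. This solution is a time shift of $u_\lambda$, and the shift tends to $0$ with $\delta$. The first claim follows, and (5) gives the second. ∎

**A local bound.** Fix $0<\delta<s\le1$, $F\in\mathfrak F$ and $\eta\ge0$. Let $j/h\to\delta$, and set
$$\Phi(t)=\sum_{|v|=j}F(\theta_v(t)).$$
We define $\tilde u=u_{\lambda\pm\eta}(s-\delta)$ if $F=\pm\zeta$, and otherwise
$$\tilde u=u_\lambda(s-\delta)-\mathbf N\big[(e^{\eta F}-1)e^{\lambda\zeta};\Gamma<s-\delta\big].\tag{7}$$
In the range of Lemma 1, formula (7) also holds for $F=\pm\zeta$.

We call the parameters *admissible* if $u_\lambda(s-\delta)>L$ and the solution of (1) started from $\tilde u$ is greater than $L$ throughout $[0,\delta]$. This condition does not involve $\nu$. For $\eta=0$, it reduces to $u_\lambda(s)>L$.

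**Lemma 7.** *If the parameters are admissible and $\ell/h\to s$, then*
$$\sum_{\Gamma(t)=\ell}\Pi(t)e^{\eta\Phi(t)}=O(b^{-1}),\qquad\sup_m\sum_{\Gamma(t)=\ell,\ |t|=m}\Pi(t)e^{\eta\Phi(t)}=O(b^{-2}).$$

**Proof:** for $0\le i\le j$ and $\ell'\in\{\ell-1,\ell\}$, we define
$$\Pi_{i,\ell'}(t)=\Pi(t)\exp\Big(\eta\sum_{|v|=j-i}F(\theta_v(t))\Big)\mathbf 1_{\{\Gamma(t)\le\ell'-i\}},\qquad X_{i,\ell'}(\omega)=\sum_t\Pi_{i,\ell'}(t)e^{\mathrm i\omega|t|}.$$
Let $d_i=X_{i,\ell}-X_{i,\ell-1}$. We must bound $d_0(0)$ and the Fourier coefficients of $d_0$. For $i<j$ we have $X_{i,\ell'}=ze^{\mathrm i\omega}G(X_{i+1,\ell'})$. Therefore
$$|d_i(\omega)|\le zG'\Big(\max_{\ell'}|X_{i+1,\ell'}(\omega)|\Big)\,|d_{i+1}(\omega)|.\tag{8}$$

*Step 1: the case $\omega=0$.* We claim that $(1-X_{j,\ell'}(0))/w\to\tilde u$ and $d_j(0)=O(1/b)$. For $F=\pm\zeta$, this is Lemma 6 with $\lambda\pm\eta$ in place of $\lambda$. For bounded $F$, Lemma 6 gives the bound on $d_j(0)$, and
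$$X_{j,\ell'}(0)=y_{\ell'-j+1}+\sum_{\Gamma(t)\le\ell'-j}\Pi(t)\big(e^{\eta F(t)}-1\big).$$
If $\alpha=2$, consider the trees in this sum that have a large vertex. Their total $\Pi$-weight is $o(w)$, because Lemma 6 gives the same limit for the truncated system. Their total $P_\mu$-weight is at most $(\ell+1)\bar\mu=o(w)$. On all other trees, $\Pi(t)=e^{\lambda|t|/b}P_\mu(t)$. The claim now follows from (F5).

By admissibility and the convergence of the Euler scheme, there is $L'>L$ such that $X_{i,\ell'}(0)\le1-wL'$ for all $i\le j$. Then (6) and (8) give $|d_0(\omega)|\le d_0(0)\le C/b$.

*Step 2: comparison with $P_\mu$.* Choose $a\in(0,s-\delta)$ small enough that $F$, if bounded, vanishes on trees of height below $ah$. Consider the measure $e^{-(|\lambda|+\eta)|t|/b}P_\mu(t)$, restricted to trees of height below $ah$ with no large vertex. It lies below both $\Pi_{i,\ell'}$ and $P_\mu$, and its mass is at least $1-Cw$ by Lemma 6. The mass of $\Pi_{i,\ell'}$ is at most $1+Cw$. Hence $\sum_t|\Pi_{i,\ell'}(t)-P_\mu(t)|\le Cw$, and so
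$$|X_{i,\ell'}(\omega)|\le|\varphi(\omega)|+Cw,\qquad\text{where }\varphi(\omega)=\mathbf E[e^{\mathrm i\omega|\tau|}].$$

*Step 3: decay in $\omega$.* For small $|\omega|$, (F2) gives
$$1-|\varphi(\omega)|^2\ge\mu(0)\,\mathbf E\big[1-\cos(\omega(|\tau|-1))\big]\ge c\,\mathbf P\big(1\le|\omega|(|\tau|-1)\le2\big)\ge c\,\psi^{-1}(|\omega|).$$
Also by (F2), $|\varphi|<1$ on $[-\pi,\pi]\setminus\{0\}$. The function $\psi^{-1}$ has index $1/\alpha>1/3$, and $\psi^{-1}(1/b)=w$. Potter's bounds thus give
$$1-|\varphi(\omega)|\ge c\,w\,(b|\omega|)^{1/3}\qquad\text{for }1/b\le|\omega|\le\pi .$$
When $b|\omega|$ exceeds a large constant, it follows that $|X_{i,\ell'}(\omega)|\le1-wu$, where $u=c(b|\omega|)^{1/3}\ge\max(1,L')$.

By convexity, $g'(1-y)=1-\psi'(y)\le1-\psi(y)/y$. Using (6) and Potter's bounds, we obtain
$$zG'(1-wu)\le1-\frac{\psi(wu)}{wu}+\frac Ch\le\exp\Big(\frac{C-c\,u^{(\alpha-1)/2}}h\Big).$$
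We insert this in (8) for the $j\sim\delta h$ values of $i$. Together with Step 1, this gives
$$|d_0(\omega)|\le Cb^{-1}\exp\big(-c\,(b|\omega|)^{(\alpha-1)/6}\big),\qquad|\omega|\le\pi .$$
Fourier inversion completes the proof. ∎

Since $\lambda_\alpha>1$, we may take $\nu=\mu$, $\lambda=1$, $L=0$ and $\eta=0$. With $\ell$ in the role of $h$, we get for all large $\ell$ and all $m$
$$\mathbf E\big[e^{|\tau|/b_\ell};\Gamma(\tau)=\ell\big]\le Cb_\ell^{-1},\qquad\mathbf P(|\tau|=m,\ \Gamma(\tau)=\ell)\le Cb_\ell^{-2}e^{-m/b_\ell}.\tag{9}$$
By (F1) and Markov's inequality, it follows that
$$\mathbf P\big(\Gamma(\tau)=\ell,\ |\tau|\le Cb_\ell\big)\ge c/b_\ell.\tag{10}$$

**Upper bounds.** We treat single trees and pairs together. Assume (3). Let $d\in\{1,2\}$, $n'\sim n$, and $\ell_1\le\ell_d\le\min(\ell_1+1,h+1)$. Let $\mathcal C$ be the set of $d$-tuples $\mathbf t$ of trees with heights $\ell_1,\dots,\ell_d$ and total size $n'$.

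We extend $P_\mu$ and $\Pi$ multiplicatively to tuples, and $\mathbf m$ and $\Phi$ additively. The generation $j$ may differ by one between the two trees. If $\ell_1/h\to s$ and the parameters are admissible, Lemma 7 gives
$$\sum_{\mathbf t\in\mathcal C}\Pi(\mathbf t)e^{\eta\Phi(\mathbf t)}\le Cb^{-d-1}.\tag{11}$$

Suppose that $\alpha=2$, and choose $\kappa\to\infty$ with $\kappa b\bar\mu\to0$. We call $\mathbf m$ *moderate* if $|\mathbf m|\le R/\sqrt{\log\kappa}$ and $\Delta(\mathbf m)\le30$.

Take $\lambda=\eta=0$, $L=1/2$, and $\nu(k)=\kappa\mu(k)(1-w/2)^{-k}$ for large $k$. This is an admissible weight system, since $u_0(1)=1$. It satisfies $P_\mu(\mathbf t)\le\Pi(\mathbf t)\,\kappa^{-|\mathbf m(\mathbf t)|}e^{-R\Delta(\mathbf m(\mathbf t))/2}$. Therefore, when $\ell_1/h\to s>0$,
$$P_\mu\big(\mathbf t\in\mathcal C:\mathbf m(\mathbf t)\text{ is not moderate}\big)\le Cb^{-d-1}e^{-15R}.\tag{12}$$
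Since $J(x)\ge x$ and $\mathbf E[\kappa^{|\mathbf M|}]\le e^{\kappa n\bar\mu}=e^{o(R)}$, we also have, for large $n$,
$$\mathbf E\big[e^{-RJ(\Delta(\mathbf M))};\mathbf M\text{ is not moderate}\big]\le e^{-15R}.\tag{13}$$

Now fix a moderate $\mathbf m$, and choose for large $k$
$$\nu(k)=\frac{m_k}n(1-wL)^{-k}.$$
Then $r(1-wL)=|\mathbf m|/n=o(1/b)$ uniformly in $\mathbf m$, so (11) holds uniformly in $\mathbf m$. If $\mathbf t\in\mathcal C$ and $\mathbf m(\mathbf t)=\mathbf m$, the inequality $m_k^{m_k}\ge m_k!$ gives
$$P_\mu(\mathbf t)=\Pi(\mathbf t)e^{-\lambda n'/b}(1-wL)^{K\Delta(\mathbf m)}\prod_k\Big(\frac{n\mu(k)}{m_k}\Big)^{m_k}\le\Pi(\mathbf t)\,e^{-\lambda n'/b-RL\Delta(\mathbf m)+n\bar\mu}\,\mathbf P(\mathbf M=\mathbf m).$$
Hence, for admissible parameters and any real $y$, we have uniformly in moderate $\mathbf m$
$$P_\mu\big(\mathbf t\in\mathcal C:\mathbf m(\mathbf t)=\mathbf m,\ \Phi(\mathbf t)\ge yR\big)\le b^{-d-1}\,\mathbf P(\mathbf M=\mathbf m)\,e^{-R(\lambda+\eta y+L\Delta(\mathbf m)+o(1))}.\tag{14}$$
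For $\alpha<2$, (14) holds with $\mathbf m=\mathbf M=0$, directly by (11).

**Lemma 8.** *We have $P_\mu(\mathcal C)\le b^{-d-1}e^{-(I+o(1))R}$. If $\alpha=2$ and $\ell_1/h\to s>0$, then, uniformly in $\mathcal A$,*
$$P_\mu\big(\mathbf t\in\mathcal C:\mathbf m(\mathbf t)\in\mathcal A\big)\le b^{-d-1}\Big(e^{o(R)}\,\mathbf E\big[e^{-RJ(\Delta(\mathbf M))};\mathbf M\in\mathcal A\big]+Ce^{-15R}\Big).$$

**Proof:** we may assume that $\ell_1/h\to s\in[0,1]$. First let $s>0$. We use (14) with $F=0$ and $\eta=y=0$. If $\alpha<2$, every $\lambda<\lambda_\alpha$ is admissible, which proves the lemma in this case.

If $\alpha=2$, fix $\varepsilon>0$. For each $x\in[0,30]$, there are $\lambda<\pi^2$ and $L<u_\lambda(1)$ such that $\lambda+Lx'>J(x')-\varepsilon$ for all $x'$ in a neighborhood of $x$. Finitely many such neighborhoods cover $[0,30]$. Summing (14) over $\mathbf m$ and adding (12) proves the second claim. The first then follows from (4).

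Now let $s=0$. If $\ell_1\to\infty$, then $b_{\ell_1}=o(b)$, and (9) gives
$$P_\mu(\mathcal C)\le Cb_{\ell_1}^{-d-1}e^{-n/(2b_{\ell_1})}\le Cn^{-d-1}e^{-n/(4b_{\ell_1})}.$$
If $\ell_1$ is bounded, then $\mathbf E[z_0^{|\tau|};\Gamma(\tau)\le\ell_d]<\infty$ for some fixed $z_0>1$, because the iterates of $g$ at $0$ are less than $1$. So $P_\mu(\mathcal C)\le Ce^{-cn}$. In both cases, for every constant $C'$, the bound is eventually smaller than $b^{-d-1}e^{-C'R}$. ∎

**Lower bound for a forest.** We call a tree *low* if its height is at most $h-2$.

**Lemma 9.** *Suppose that $h\to\infty$, $R\to\infty$ and $Q/K\to x\in(x_*,\infty)$. Consider $Q$ independent Galton–Watson trees. With probability at least $(hb)^{-1}e^{-(J(x)+o(1))R}$, their total size is $n$, one of the first $\lceil Q/2\rceil$ trees has height $h$, and all the others are low.*

**Proof:** fix a small constant $a>0$ and let $k=\lceil a^2/w\rceil$. A tree fails to be low with probability at most $Cw$, and $\mathbf E[|\tau|;\tau\text{ low}]\le h$. Hence, for small $a$,
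$$k-1\text{ trees are all low, with total size below }ab/2,\text{ with probability at least }1/2.\tag{15}$$
For small $a$, (F2) also gives $\mathbf P(|\tau|=m,\ \tau\text{ low})\ge cw/b$ whenever $ab/2\le m\le5ab$.

Fix a small $\varepsilon>0$ and let $B=\lfloor\varepsilon R\rfloor$. We split the forest into three parts.

*The first $k$ trees fix the height.* By (10) and (15), with probability at least $ck/b\ge c/h$, exactly one of them has height $h$, the others are low, and their total size is at most $Cb$.

*The next $B$ groups of $k$ trees fix the size.* Let $m\in[ab,5ab]$ be an integer. A group consists of low trees of total size $m$ with probability at least $(k/2)(cw/b)\ge c/b$. Indeed, we may choose which tree is the unique one larger than $ab/2$, impose (15) on the others, and give the chosen tree the missing size.

Now let $m\in[2abB,4abB]$ be an integer. We require the first $i$ groups to have total size within $ab/2$ of $im/B$ for each $i<B$, and all $B$ groups to have total size $m$. There are at least $(ab-1)^{B-1}$ such sequences of sizes, and in each of them every group has size in $[ab,5ab]$. So the $B$ groups are low and have total size $m$ with probability at least $c^B/b$, where $c$ does not depend on $\varepsilon$.

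*The remaining $Q'\sim(x-\varepsilon a^2)K$ trees carry most of the mass.* Put $s=1-3a\varepsilon$, $x'=(x-\varepsilon a^2)/s$ and $\lambda=\lambda(x')$. Give these trees independently the law $\Pi/y_{h-1}$ on low trees, where $\Pi$ is the truncated system with parameter $\lambda$. By Lemma 6, for $\eta$ near $0$ of either sign, their total size $\Sigma$ then satisfies
$$R^{-1}\log\mathbf E[e^{\eta\Sigma/b}]\longrightarrow sx'\big(u_\lambda(1)-u_{\lambda+\eta}(1)\big).$$
The limit has derivative $s$ at $\eta=0$. Chernoff's bound thus gives $\Sigma/n\to s$ in probability.

Returning to the original law, these $Q'$ trees are low and satisfy $|\Sigma-sn|\le a\varepsilon n/2$ with probability at least
$$\tfrac12\,y_{h-1}^{Q'}\,e^{-\lambda sR-|\lambda|a\varepsilon R}=e^{-R(sJ(x')+O(\varepsilon)+o(1))}.$$

On the events prescribed for the first and third parts, the size still missing lies in $[2abB,4abB]$. We multiply the three bounds and let $\varepsilon\to0$. ∎

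**Reaching a population of order $K$.** We explore $\tau$ in breadth-first order. The *queue* consists of the discovered vertices whose offspring has not yet been revealed. Its length follows the walk of (F3), and it meets at most two consecutive generations. At a stopping time, the subtrees of its members are independent Galton–Watson trees.

When the exploration of a generation begins, the queue is exactly that generation. Consequently:
$$\text{if the queue has length at least }Q\text{ during }m\text{ steps, at most }m/Q+1\text{ generations begin.}\tag{16}$$

**Lemma 10.** *Assume (3) and $\log n=o(h)$. For every $\varepsilon\in(0,1)$ there is $\gamma\in(0,\varepsilon)$ such that the following holds for large $n$. With probability at least $we^{-\varepsilon R}$, at a stopping time not exceeding $3\varepsilon n$, the queue has length in $[\gamma K,2\gamma K]$ and lies within the first $12\varepsilon h$ generations.*

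**Proof:** call a block of $\lfloor b_\ell\rfloor$ steps *good* if, relative to its starting point, the walk stays above $-C_1/w_\ell$ and ends in $[1/w_\ell,C_1/w_\ell]$. By (F3), we can choose $C_1>1$, $c_1>0$ and $\ell_0$ such that a block is good with probability at least $c_1$ for all $\ell\ge\ell_0$.

Let $\ell_*=\lfloor\varepsilon h\rfloor$. By (F1), $Y_{\ell_*}\ge4C_1/w_{\ell_*}$ with probability at least $cw$. By Markov's inequality, each of the events $Y_{\ell_*}>\sqrt R/w$ and $\sum_{i<\ell_*}Y_i>\sqrt R\,b$ has probability at most $w/\sqrt R$. So, with probability at least $cw$, we reach generation $\ell_*$ within $o(n)$ steps, with a queue of length between $4C_1/w_{\ell_*}$ and $o(K)$.

Put $Q_i=2^{-i}\gamma K$ and, for $i\geq1$, $\ell_i=\max(\ell_0,\lfloor\varepsilon h/i^2\rfloor)$. The length of the queue lies in $[Q_N,2Q_N)$ for some $1\le N\le\log_2n$. For $1\le i\le N$, we have $Q_i\ge2C_1/w_{\ell_i}$.

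We run stages $i=N,\dots,1$. In stage $i$, we require successive blocks of $\lfloor b_{\ell_i}\rfloor$ steps to be good, until one of them ends with a queue of length at least $2Q_i$. This takes at most $2Q_iw_{\ell_i}$ blocks, hence at most $2Q_i\ell_i$ steps. The length stays above $Q_i/2$ and ends in $[Q_{i-1},2Q_{i-1})$. By (16), at most $5\ell_i$ generations begin.

In total, the stages take at most $2\varepsilon n$ steps and $10\varepsilon h+5\ell_0\log_2n$ generations. By Potter's bounds, the number of blocks is at most
$$2\sum_iQ_iw_{\ell_i}\le C\gamma R\sum_{i\ge1}2^{-i}(2i^2/\varepsilon)^C .$$
For small $\gamma$, they are all good with probability at least $e^{-\varepsilon R/2}$. ∎

**Lemma 11.** *Assume (3), and let $n'\sim n$ and $h'\sim h$. Then*
$$\mathbf P\big(|\tau|=n',\ \Gamma(\tau)=h',\ \tau\text{ has one tall branch}\big)\ge b^{-2}e^{-(I+o(1))R}.$$

**Proof:** suppose first that $\log n=o(h)$. We fix a small $\varepsilon$, start from the event of Lemma 10, and impose conditions on the next $n_1=\lfloor\varepsilon\gamma n\rfloor$ steps.

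*The case $\alpha=2$.* Fix a moderate $\mathbf m$ and put $x_0=\Delta(\mathbf m)$. We require the large offspring numbers among these steps to be exactly those counted by $\mathbf m$. Since $|\mathbf m|=o(R)$, this has probability
$$\frac{n_1!}{(n_1-|\mathbf m|)!}(1-\bar\mu)^{n_1-|\mathbf m|}\prod_k\frac{\mu(k)^{m_k}}{m_k!}\ge e^{-o(R)}\,\mathbf P(\mathbf M=\mathbf m).$$
By (F4), the other steps have conditional mean $o(1/h)$ and variance $O(1/(bw^2))$. Their sum has mean $o(K)$ and variance $O(K^2/R)$. By Kolmogorov's inequality, their partial sums stay within $\gamma K/2$ of $0$ with probability tending to one. We require this as well.

*The case $\alpha<2$.* Fix $x_0>x_*$. We require exactly one offspring number to lie in $\mathcal K=[x_0K,(x_0+\varepsilon)K]$, and the partial sums of the other steps to stay within $\gamma K/2$ of $0$. By (F4), $n\mu(\mathcal K)=R^{1-\alpha+o(1)}$. By (F3), the fluctuations of the walk over $n$ steps are of order $1/\psi^{-1}(1/n)=o(K)$. So the requirement holds with probability at least $cn_1\mu(\mathcal K)=e^{-o(R)}$.

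*Completing the tree.* In both cases the queue keeps a length of at least $\gamma K/2$ during these steps. Its final length $Q$ satisfies
$$x_0+\gamma/3\le Q/K\le x_0+4\varepsilon .$$
At most $4\varepsilon n$ vertices have been explored. By (16), the queue lies within the first $15\varepsilon h$ generations.

Let $i$ be a generation containing at least half of the queue, and list its members first. We apply Lemma 9 to the subtrees of the queue, with height $h''=h'-i$ and with size $n''$ equal to $n'$ minus the number of explored vertices. On the resulting event, $\tau$ has size $n'$, height $h'$ and one tall branch.

Here $n''/b_{h''}=(1+O(\varepsilon))R$ and $Qh''/n''=x_0+O(\varepsilon)$. For fixed small $\varepsilon$, the latter ratio stays in a compact subset of $(x_*,\infty)$, so Lemma 9 applies uniformly. By the continuity of $J$, the conditional probability of the event is at least
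$$(hb)^{-1}e^{-R(J(x_0)+\varepsilon'+o(1))},$$
where $\varepsilon'\to0$ as $\varepsilon\to0$, uniformly for bounded $x_0$.

We multiply these bounds and use $w/(hb)=b^{-2}$. If $\alpha=2$, we sum over moderate $\mathbf m$, use (13) and (4), and let $\varepsilon\to0$. If $\alpha<2$, we let $\varepsilon\to0$ and then $x_0\downarrow x_*$.

Passing to subsequences, it remains to treat $\alpha<2$ with $h=O(\log n)$. Then $\log n=o(R)$. We require the offspring number of the root to lie in $\mathcal K$, which has probability at least $n^{-3}=e^{-o(R)}$. We then apply Lemma 9 to the subtrees of its children and conclude as before. ∎

**Proof of Proposition 2:** the first estimate follows from Lemmas 8 and 11. By (F2) and Potter's bounds,
$$\mathbf P(|\tau|=n)=hb^{-2}R^{O(1)}.\tag{17}$$
For the upper bound in the second estimate, we sum Lemma 8 over all heights up to $h$ and divide by (17). For the lower bound, we sum Lemma 11 over the heights in $[h-h/R,h]$, of which there are at least $h/R$. ∎

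## 5 Proof of Theorems 3 and 4

**Proof of Theorem 3:** let $\mathcal C$ be the set of pairs with heights $\lfloor(p-1)/2\rfloor$ and $h$ and with total size $n$. Gluing gives $Z_{n,p}\le P_\mu(\mathcal C)$, and Lemma 8 gives the upper bound.

For the lower bound, we keep the pairs in which $|t_1|\le Cb$ and $t_2$ has one tall branch. Each plane tree arises from at most two of them. By (10) and Lemma 11, their total weight is at least $cb^{-3}e^{-(I+o(1))R}$.

We turn to $D(\tau)$. Since $\Gamma(\tau)\le h$ implies $D(\tau)\le p$, the lower bound follows from Proposition 2. For the upper bound, attach a new leaf to the root of an ordered tree $t$ of size $n$, just before its first child, and forget the root. The resulting plane tree has weight $\mu(0)P_\mu(t)$ and diameter at most $D(t)+1$. It has at most $n+1$ preimages. By gluing and Lemma 8,
$$\mathbf P(|\tau|=n,\ D(\tau)\le p)\le Cn\sum_{p'\le p+1}Z_{n+1,p'}\le Cnhb^{-3}e^{-(I+o(1))R}.$$
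Dividing by (17) completes the proof. ∎

**Proof of Theorem 4:** in the unrooted case, we take $d=2$ and $\mathcal C$ as above. In the rooted case, we take $d=1$ and let $\mathcal C$ be the set of trees of size $n$ and height $h$. By Proposition 2 and Theorem 3, every event $\mathcal E$ satisfies
$$\mathbf P(\mathrm T\in\mathcal E)\le b^{d+1}e^{(I+o(1))R}\,P_\mu\big(\mathbf t\in\mathcal C:\text{the tree given by }\mathbf t\text{ lies in }\mathcal E\big).\tag{18}$$

*Part (i).* This follows from (18), Lemma 8 and (4). Also, by (12), $\mathbf m(\mathrm T)$ is moderate with probability tending to one.

*Part (ii).* The sum in the statement is $\Phi(\mathbf t)$ with $j=\lfloor\delta h\rfloor$, except that $j$ is lowered by one in $t_1$ when $d=2$ and $p$ is even. Put
$$f(\lambda)=\rho_\lambda(\delta)\,\mathbf N\big[Fe^{\lambda\zeta};\Gamma<1-\delta\big].$$
This function is continuous on $(-\infty,\lambda_*]$. Fix $\varepsilon>0$. If $\alpha<2$, let $\lambda=\lambda_\alpha$. If $\alpha=2$, fix $x\in[0,30]$ and let $\lambda=\lambda(x)$. Let $L=u_\lambda(1)$, which equals $0$ if $\alpha<2$, and equals $-\infty$ if $\alpha=2$ and $x=0$.

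For small $\eta>0$, we use the tilt $\lambda'=\lambda-\eta(f(\lambda)+\varepsilon)$, with $s=1$. Let $\tilde u$ be given by (7) with $\lambda'$ in place of $\lambda$. By Lemma 1 and dominated convergence,
$$u_{\lambda'}(1-\delta)-\tilde u=\eta\,\mathbf N\big[Fe^{\lambda\zeta};\Gamma<1-\delta\big]+o(\eta).$$
By (2), the time that the solution of (1) with parameter $\lambda'$ needs to descend from $\tilde u$ to $L$ is
$$\begin{aligned}\int_L^{\tilde u}\frac{du}{\lambda'+|u|^\alpha}&=\int_L^\infty\frac{du}{\lambda'+|u|^\alpha}-(1-\delta)-\int_{\tilde u}^{u_{\lambda'}(1-\delta)}\frac{du}{\lambda'+|u|^\alpha}\\&=1+\eta A_\lambda(f(\lambda)+\varepsilon)-(1-\delta)-\eta A_\lambda f(\lambda)+o(\eta)\\&=\delta+\eta\varepsilon A_\lambda+o(\eta).\end{aligned}$$
Fix $\eta$ so small that this time exceeds $\delta$ and $u_{\lambda'}(1-\delta)>L$. If $L=-\infty$, replace it by a finite number for which both properties still hold. The parameters are now admissible.

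We apply (14) with $y=f(\lambda)+2\varepsilon$. The exponent there is
$$\lambda'+\eta y+L\Delta(\mathbf m)=\lambda+L\Delta(\mathbf m)+\eta\varepsilon .$$
If $\alpha<2$, this equals $I+\eta\varepsilon$. Then (18) shows that $\Phi\ge(f(\lambda)+2\varepsilon)R$ has probability tending to zero.

If $\alpha=2$, then $\lambda+Lx=J(x)$. So the exponent is at least $J(\Delta(\mathbf m))+\eta\varepsilon/2$ when $\Delta(\mathbf m)$ lies in a small neighborhood $\mathcal O_x$ of $x$. Summing (14) over moderate $\mathbf m$ and using (18), we get
$$\mathbf P\big(\Delta(\mathbf m(\mathrm T))\in\mathcal O_x,\ \Phi\ge(f(\lambda(x))+2\varepsilon)R\big)\longrightarrow0 .$$
We may assume that $f(\lambda(\cdot))$ varies by less than $\varepsilon$ on $\mathcal O_x$. Finitely many of these neighborhoods cover $[0,30]$.

In all cases, therefore, $\mathbf P(\Phi/R\ge f(\Lambda)+3\varepsilon)\to0$. Applying this also to $-F$ proves (ii).

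*Part (iii).* Take $F=\zeta$ in (ii). By Lemma 1, the proportion of vertices with $|v|\ge\lfloor\delta h\rfloor$ converges in probability to $\int_\delta^1\rho_\lambda$. This gives the joint convergence of the variables $|V_i|/h$.

Given $\mathrm T$, consider the law of the subtree containing $V_1$, restricted to the event $|V_1|\ge\lfloor\delta h\rfloor$. The integral of $F$ against this measure is $R^{-1}\sum_{|v|=\lfloor\delta h\rfloor}(\zeta F)(\theta_v(\mathrm T))$. By (ii), it converges to $\rho_\lambda(\delta)\,\mathbf N[F\zeta e^{\lambda\zeta};\Gamma<1-\delta]$ for bounded $F\in\mathfrak F$, and also for $F=1$. There are $[0,1]$-valued elements of $\mathfrak F$ that converge $\mathbf N$-almost everywhere to $1$. So the convergence extends to every bounded continuous $F$, which proves the last claim of (iii).

In particular, this subtree has size $O(b)=o(n)$ in probability. With probability tending to one, it does not contain $V_2$. Then $\operatorname{dist}(V_1,V_2)$ differs from $|V_1|+|V_2|$ by at most $2\delta h+1$, and the same is true if $|V_1|<\lfloor\delta h\rfloor$. Letting $\delta\to0$ completes the proof. ∎

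## 6 Proof of Corollary 5

By the definition of $I$ and Theorem 4 (i), it suffices to find the dominant contributions to $\mathbf E[e^{-RJ(\Delta)}]$, where $\Delta=\Delta(\mathbf M)$. The event $\mathbf M=0$ contributes $e^{-\pi^2R+o(R)}$.

*Case (a).* Choose $c>0$ with $\sum_k\mu(k)e^{2ck}<\infty$. Then
$$\log\mathbf E[e^{cK\Delta}]\le n\sum_{k>1/w}\mu(k)e^{ck}=o(R).$$
Since $K/R=1/w\to\infty$, the event $\Delta>\varepsilon$ is negligible for every $\varepsilon>0$.

*Case (b).* The event $\mathbf M\ne0$ contributes at most $n\bar\mu\,e^{-\pi^2R/4}$. It contributes at least
$$e^{-n\bar\mu}\,n\mu\big([2K,(2+\varepsilon)K]\big)\,e^{-RJ(2+\varepsilon)} .$$
By Potter's bounds, $\mu([2K,(2+\varepsilon)K])=\bar\mu R^{O(1)}$. So the contribution of $\mathbf M\neq0$ is $n\bar\mu\,e^{-\pi^2R/4+o(R)}$.

We have $n\bar\mu=Rh^{2-\beta+o(1)}$, and $\log h\sim\frac12\log n$ when $\gamma<\infty$. Hence, for every $\gamma\in[0,\infty]$,
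$$-R^{-1}\log(n\bar\mu)\to(\beta-2)/(2\gamma).$$
This gives the limit of $I$. It also shows that $\mathbf M=0$ dominates if $\gamma<\gamma_c$, and that $\mathbf M\ne0$ dominates if $\gamma>\gamma_c$.

Within the event $\mathbf M\ne0$, the restriction $|\Delta-2|>\varepsilon$ costs a further factor $e^{-cR}$, because $J$ has its unique minimum at $2$. The restriction $|\mathbf M|\ge2$ costs a further factor $n\bar\mu$, which is at most $e^{-cR}$ when $\gamma<\infty$.

*Case (c).* By subadditivity, $(K\Delta)^\beta\le\sum_kk^\beta M_k$. Hence, for every $\varepsilon\in(0,1)$,
$$\log\mathbf E\big[e^{(1-\varepsilon)(K\Delta)^\beta}\big]\le n\sum_{k>1/w}\mu(k)e^{(1-\varepsilon)k^\beta}=o(R).$$
So $\mathbf P(\Delta\ge x)\le\exp(-(1-\varepsilon)(xK)^\beta+o(R))$. Conversely, for $x>0$, $\mathbf M$ consists of the single value $\lfloor xK\rfloor$ with probability at least $\exp(-(1+o(1))(xK)^\beta-o(R))$.

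Values $\Delta>30$ are negligible because $J(x)\ge x$. Splitting $[0,30]$ into short intervals and using the continuity of $J$ gives all the claims. ∎

## References

[1] L. Addario-Berry, B. Corsini, N. Maitra and M. Ünel. On exponentially height-penalized random trees. arXiv:2512.17747.

[2] L. Addario-Berry, L. Devroye and S. Janson. Sub-Gaussian tail bounds for the width and height of conditioned Galton–Watson trees. *Ann. Probab.* 41 (2013).

[3] D. Aldous. The continuum random tree III. *Ann. Probab.* 21 (1993).

[4] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.

[5] N. G. de Bruijn, D. E. Knuth and S. O. Rice. The average height of planted plane trees. In *Graph Theory and Computing*, Academic Press, 1972.

[6] T. Duquesne. A limit theorem for the contour process of conditioned Galton–Watson trees. *Ann. Probab.* 31 (2003).

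[7] T. Duquesne and J.-F. Le Gall. Random trees, Lévy processes and spatial branching processes. *Astérisque* 281 (2002).

[8] T. Duquesne and M. Wang. Decomposition of Lévy trees along their diameter. *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017).

[9] B. Durhuus and M. Ünel. Trees with exponential height dependent weight. *Probab. Theory Related Fields* 186 (2023).

[10] P. Flajolet, Z. Gao, A. Odlyzko and B. Richmond. The distribution of heights of binary trees and other simple trees. *Combin. Probab. Comput.* 2 (1993).

[11] S. Janson. Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation. *Probab. Surv.* 9 (2012).

[12] I. Kortchemski. Sub-exponential tail bounds for conditioned stable Bienaymé–Galton–Watson trees. *Probab. Theory Related Fields* 168 (2017).

[13] J.-F. Le Gall and Y. Le Jan. Branching processes in Lévy processes: the exploration process. *Ann. Probab.* 26 (1998).

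[14] A. V. Nagaev. Integral limit theorems taking large deviations into account when Cramér's condition does not hold. *Theory Probab. Appl.* 14 (1969).

[15] L. Ramzews and B. Stufler. Simply generated unrooted plane trees. arXiv:1808.08140.

[16] A. Rényi and G. Szekeres. On the height of trees. *J. Austral. Math. Soc.* 7 (1967).

[17] R. S. Slack. A branching process with mean one and possibly infinite variance. *Z. Wahrsch. Verw. Gebiete* 9 (1968).

[18] G. Szekeres. Distribution of labelled trees by diameter. In *Combinatorial Mathematics X*, Lecture Notes in Math. 1036, Springer, 1983.

[19] M. Wang. Scaling limits for a family of unrooted trees. arXiv:1604.08287.
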